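\documentclass[11pt]{amsart}
\usepackage[margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem*{claim}{Claim}

\newcommand{\DC}{\mathrm{DC1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}_0}

\begin{document}

\title[Semi-horseshoes and distributional chaos]{On semi-horseshoes and open dense sets of distributionally chaotic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every continuous map with a semi-horseshoe has a Mycielski set which is distributionally scrambled, of type 1 and of all orders. It follows that this form of chaos holds on a $C^0$-open and dense set of continuous self-maps of any compact ANR without isolated points, and of homeomorphisms of any compact topological manifold of dimension at least two. It also follows that, under shadowing, it is equivalent to positive entropy on every compact metric space. This settles a question of Li, Li and Tu (2016), which Kawaguchi had answered in dimension zero. We also construct a one-dimensional system with shadowing in which no chain component has shadowing.
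\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d)$ be a non-empty compact metric space. We write $\mathcal{C}(X)$ for the space of continuous maps from $X$ to itself, with the uniform metric $d_{C^0}$, and $\mathcal{H}(X)$ for the space of homeomorphisms of $X$, with the metric
\[
\hat d_{C^0}(f,g)=\max\{d_{C^0}(f,g),d_{C^0}(f^{-1},g^{-1})\}.
\]
A {\em Mycielski set} is a non-empty countable union of Cantor sets. As in \cite{K3}, $\mathcal{C}_{\DC_\ast}(X)$ consists of those $f\in\mathcal{C}(X)$ which have a $(\delta_n)$-scrambled Mycielski set for some positive sequence $(\delta_n)_{n\ge2}$ (see Definition 1.1), and $\mathcal{H}_{\DC_\ast}(X)$ consists of the homeomorphisms among them.

For a closed smooth manifold $M$, Kawaguchi \cite[Theorem 1.1]{K3} proved that $\mathcal{C}_{\DC_\ast}(M)$ is residual in $\mathcal{C}(M)$, and that $\mathcal{H}_{\DC_\ast}(M)$ is residual in $\mathcal{H}(M)$ when $\dim M>1$. Our main theorem replaces the residual sets by open dense ones. It needs no smooth structure and allows a boundary.

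\begin{thm}
\mbox{}
\begin{itemize}
\item[(1)] If $X$ is a compact absolute neighborhood retract (ANR) without isolated points, then $\mathcal{C}_{\DC_\ast}(X)$ contains an open and dense subset of $\mathcal{C}(X)$.
\item[(2)] If $M$ is a compact topological manifold, with or without boundary, and $\dim M>1$, then $\mathcal{H}_{\DC_\ast}(M)$ contains an open and dense subset of $\mathcal{H}(M)$.
\end{itemize}
\end{thm}

Part (1) covers all compact topological manifolds of positive dimension, all finite polyhedra without isolated points, and the Hilbert cube. Isolated points must be excluded, since the constant map onto such a point is isolated in $\mathcal{C}(X)$. The bound on the dimension in (2) is also necessary, since homeomorphisms of the interval and of the circle have no Li--Yorke pairs.

The following notion extends that of Schweizer and Sm\'ital \cite{SS} from pairs to tuples; see \cite{TF}.

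\begin{defi}
Let $f\in\mathcal{C}(X)$, $n\ge2$ and $\delta>0$. The set $\DC_n^\delta(X,f)$ consists of the tuples $(x_1,\dots,x_n)\in X^n$ such that
\[
\limsup_{m\to\infty}\frac1m\bigl|\{0\le k<m\colon\max_{i<j}d(f^k(x_i),f^k(x_j))<\epsilon\}\bigr|=1
\]
for every $\epsilon>0$, and
\[
\limsup_{m\to\infty}\frac1m\bigl|\{0\le k<m\colon\min_{i<j}d(f^k(x_i),f^k(x_j))>\delta\}\bigr|=1.
\]
A set $S\subset X$ is {\em distributionally $n$-$\delta$-scrambled} if every $n$-tuple of distinct points of $S$ lies in $\DC_n^\delta(X,f)$. We call $S$ {\em $(\delta_n)$-scrambled} if it is distributionally $n$-$\delta_n$-scrambled for each $n\ge2$.
\end{defi}

This is distributional chaos of type 1 (DC1). Positive topological entropy implies Li--Yorke chaos \cite{BGKM} and distributional chaos of type 2 \cite{D}, but it does not imply DC1 \cite{P}. Li, Li and Tu \cite{LLT} asked whether it does for transitive maps with the shadowing property. They proved this for maps which have a periodic point or are weakly mixing. Kawaguchi obtained DC1 from positive entropy under variants of shadowing \cite{K1,K2}, and deduced in \cite{K1} that DC1 maps are dense in $\mathcal{C}(M)$ for compact topological manifolds $M$. In \cite{K3} he answered the question for $\dim X=0$, using the inverse limit description of shadowing by Good and Meddaugh \cite{GM}. His genericity theorem follows because a generic map of a closed smooth manifold has shadowing, positive entropy, and a zero-dimensional chain recurrent set.

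We start from a different hypothesis, one which can be made to persist under perturbation. A map $f\in\mathcal{C}(X)$ has a {\em semi-horseshoe} if there are $k\ge1$, a compact set $\Lambda\subset X$ with $f^k(\Lambda)\subset\Lambda$, and a continuous surjection $\pi\colon\Lambda\to\{0,1\}^{\N}$ with $\pi\circ f^k=\sigma\circ\pi$. Here $\sigma$ is the shift and $\N=\{0,1,2,\dots\}$. Scrambled sets of the shift do not lift in any obvious way, because points which $\pi$ brings together may stay far apart. The lifting theorems of Oprocha and Wilczy\'nski \cite{OW} and of Fory\'s, Oprocha and Wilczy\'nski \cite{FOW} accordingly place conditions on a fiber of $\pi$. We show that no condition is needed.

\begin{thm}
If $f\in\mathcal{C}(X)$ has a semi-horseshoe, then $f\in\mathcal{C}_{\DC_\ast}(X)$.
\end{thm}

The theorem applies, for instance, to the $C^1$ partially hyperbolic diffeomorphisms for which Huang, Li, Xu and Ye \cite{HLXY} construct semi-horseshoes. An analogous theorem for a different notion, Bohr chaoticity, was proved recently by Hou, Lin and Tian \cite{HLT}.

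Theorem 1.2 also answers the question of Li, Li and Tu, with no assumption on dimension or transitivity. The case $\dim X=0$ of the implication $(1)\Rightarrow(4)$ below is \cite[Theorem 1.2]{K3}.

\begin{thm}
For any $f\in\mathcal{C}(X)$ with the shadowing property, the following are equivalent:
\begin{itemize}
\item[(1)] $h_{top}(f)>0$,
\item[(2)] $f$ has a Li--Yorke pair,
\item[(3)] $f$ has a semi-horseshoe,
\item[(4)] $f\in\mathcal{C}_{\DC_\ast}(X)$.
\end{itemize}
\end{thm}

The construction of semi-horseshoes from shadowing is known \cite{LO,DOT}; what is new here is (4). For transitive maps we can also locate the scrambled sets. Let $\mathcal{D}(f)$ be the space of classes of the Richeson--Wiseman relation (Section 2.2). In dimension zero, \cite[Lemma 1.3]{K3} provides one class containing a dense scrambled set. We obtain a residual set of such classes in every dimension.

\begin{thm}
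Let $f\in\mathcal{C}(X)$ be transitive, with the shadowing property and $h_{top}(f)>0$. There are a positive sequence $(\delta_n)_{n\ge2}$ and a residual subset of $\mathcal{D}(f)$ each member $D$ of which contains a $(\delta_n)$-scrambled Mycielski set dense in $D$.
\end{thm}

Example 6.2 shows that there may be exceptional classes. Finally, the route taken in \cite{K3} passes through a chain component which inherits shadowing. In answer to a question of Moothathu \cite{Moo}, such components are shown in \cite[Theorem 6.1]{K3} to be dense among all chain components when $\dim X=0$. This fails in dimension one.

\begin{thm}
There are a compact metric space $X$ with $\dim X=1$ and a map $f\in\mathcal{C}(X)$ with the shadowing property and $h_{top}(f)>0$ such that no chain component $C$ has the shadowing property for $f|_C$.
\end{thm}

The idea of the proof of Theorem 1.2 is as follows. We lift the uniform Bernoulli measure to the semi-horseshoe and disintegrate the lift over its Pinsker $\sigma$-algebra. By work of Blanchard, Host and Ruette \cite{BHR} and Huang, Li and Ye \cite{HLY}, the stable set of a typical point is dense in the support of its conditional measure. A typical conditional measure still projects onto the whole Bernoulli measure. We can therefore find infinitely many points, typical for one and the same conditional measure, whose itineraries differ by periodic sequences. These points are pairwise distal and their stable sets are dense in a common compact set, so a category argument applies.

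Section 2 contains definitions and the results we quote. Theorem 1.2 is proved in Section 3, and Theorem 1.1 is reduced to it in Section 4. Section 5 proves Theorems 1.3 and 1.4. Section 6 contains the two examples.

\section{Preliminaries}

In this section $f\in\mathcal{C}(X)$. The {\em stable set} of $x\in X$ is
\[
W^s(x,f)=\{y\in X\colon\lim_{k\to\infty}d(f^k(x),f^k(y))=0\}.
\]
A pair $(x,y)$ is {\em distal} if $\inf_{k\ge0}d(f^k(x),f^k(y))>0$. It is a {\em Li--Yorke pair} if these distances have lower limit zero and positive upper limit.

\subsection{{\it Chains and shadowing}}

A {\em $\delta$-chain} of length $k\ge1$ is a sequence $(x_i)_{i=0}^k$ with $d(f(x_i),x_{i+1})\le\delta$ for $i<k$. It is a {\em $\delta$-cycle} if $x_k=x_0$. An infinite sequence with the same inequalities is a {\em $\delta$-pseudo orbit}. A point $y$ {\em $\epsilon$-shadows} a finite or infinite sequence $(x_i)$ if $d(f^i(y),x_i)\le\epsilon$ for every index $i$. The {\em shadowing property} means that for each $\epsilon>0$ there is $\delta>0$ such that all $\delta$-pseudo orbits can be $\epsilon$-shadowed.

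\subsection{{\it Chain components and the space $\mathcal{D}(f)$}}

Write $x\to y$ if there are $\delta$-chains from $x$ to $y$ for all $\delta>0$. The {\em chain components} are the classes of the relation ``$x\to y$ and $y\to x$'' on the set $\{x\colon x\to x\}$. If $x\to y$ for all $x,y$, then $f$ is {\em chain transitive}. Under shadowing this is equivalent to topological transitivity.

Let $f$ be chain transitive. We recall some facts from \cite{RW}; see also \cite[Section 2.2]{K3}. Given $\delta>0$, let $m$ be the greatest common divisor of the lengths of the $\delta$-cycles. Then $X$ splits into $m$ clopen pieces which $f$ permutes cyclically. Moreover, there is $N$ such that any two points of one piece are joined by $\delta$-chains of every length $mn$ with $n\ge N$. Write $x\sim_f y$ if $x$ and $y$ lie in the same piece for every $\delta$. This is a closed invariant equivalence relation. Let $\mathcal{D}(f)$ be the compact metrizable quotient space, $p\colon X\to\mathcal{D}(f)$ the quotient map, and $\tau$ the map induced by $f$ on $\mathcal{D}(f)$. The following hold.
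\begin{itemize}
\item[(D1)] For $\delta>0$ and $D,D'\in\mathcal{D}(f)$, there is $\ell\ge1$ such that every point of $D$ is joined to every point of $D'$ by a $\delta$-chain of length $\ell$. (First iterate $f$ until $D$ enters the piece containing $D'$.)
\item[(D2)] We have $x\sim_f y$ if and only if, for every $\delta>0$, there are $\delta$-chains of equal length from $x$ and from $y$ to a common point.
\item[(D3)] The system $(\mathcal{D}(f),\tau)$ is a periodic orbit or an odometer. Hence, for every $L\ge1$, the closure of any $\tau^L$-orbit is open and is a minimal set for $\tau^L$.
\end{itemize}

\subsection{{\it Itineraries}}

\begin{lem}
Let $K_0,K_1\subset X$ be disjoint compact sets and let $k\ge1$. Suppose that for every finite binary word $a_0\dots a_m$ there is $x\in X$ with $f^{ki}(x)\in K_{a_i}$ for $0\le i\le m$. Then $f$ has a semi-horseshoe.
\end{lem}

\begin{proof}
Put $\Lambda=\bigcap_{i\ge0}f^{-ki}(K_0\cup K_1)$ and let $\pi(x)_i=a$ when $f^{ki}(x)\in K_a$. The map $\pi$ is continuous and equivariant, and it is onto by compactness.
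\end{proof}

\subsection{{\it Scrambled tuples}}

For $n\ge2$ and $q\ge1$, let $A(n,q)$ be the set of $(x_1,\dots,x_n)\in X^n$ such that, for some $m\ge q$,
\[
\bigl|\{0\le k<m\colon\max_{i<j}d(f^k(x_i),f^k(x_j))<1/q\}\bigr|>(1-1/q)m.
\]
Define $B(n,\delta,q)$ in the same way, with the condition $\min_{i<j}d(f^k(x_i),f^k(x_j))>\delta$ inside the braces. These sets are open, and
\[
\DC_n^\delta(X,f)=\bigcap_{q\ge1}A(n,q)\cap B(n,\delta,q).
\]

\begin{lem}
Let $F\subset X$ be non-empty and compact, and let $\delta_n>0$ for $n\ge2$. If $A(n,q)\cap F^n$ and $B(n,\delta_n,q)\cap F^n$ are dense in $F^n$ for all $n$ and $q$, then $F$ contains a $(\delta_n)$-scrambled Mycielski set which is dense in $F$.
\end{lem}

\begin{proof}
By Baire's theorem, $R_n=\DC_n^{\delta_n}(X,f)\cap F^n$ is a dense $G_\delta$ subset of $F^n$. Since $R_2$ misses the diagonal, $F$ has no isolated point. Mycielski's theorem \cite[Theorem 1]{My} then gives a dense Mycielski subset of $F$ whose $n$-tuples of distinct points lie in $R_n$ for every $n\ge2$.
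\end{proof}

\subsection{{\it The Pinsker $\sigma$-algebra}}

Let $T$ be a homeomorphism of a compact metric space $Z$, and let $\mu$ be an ergodic measure with $h_\mu(T)>0$. The {\em Pinsker $\sigma$-algebra} $\Pi$ is the largest invariant $\sigma$-algebra of zero entropy. Let $\mu=\int\mu_z\,d\mu(z)$ be the disintegration of $\mu$ over $\Pi$. We use three known facts.
\begin{itemize}
\item[(P1)] For $\mu$-a.e.\ $z$, we have $\mu_y=\mu_z$ for $\mu_z$-a.e.\ $y$. This holds for any disintegration \cite[Chapter 5]{EW}.
\item[(P2)] Every Bernoulli factor of $(Z,\mu,T)$ is independent of $\Pi$. This is the disjointness of Bernoulli systems from systems of zero entropy \cite[Part I]{F}.
\item[(P3)] For $\mu$-a.e.\ $z$, the set $W^s(z,T)\cap\supp\mu_z$ is dense in $\supp\mu_z$. This is \cite[Lemma 3.1]{HLY}, which rests on \cite[Lemma 4]{BHR}.
\end{itemize}

\section{Proof of Theorem 1.2}

The first lemma is a version, for a compact set which need not be invariant, of \cite[Lemma 1.1]{K4}. The argument goes back to \cite{LLT}.

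\begin{lem}
Let $f\in\mathcal{C}(X)$ and let $F\subset X$ be non-empty and compact. Suppose that $z_1,z_2,\ldots\in X$ satisfy the following:
\begin{itemize}
\item[(1)] $(z_i,z_j)$ is distal whenever $i\ne j$,
\item[(2)] $W^s(z_i,f)\cap F$ is dense in $F$ for every $i$.
\end{itemize}
Then $f\in\mathcal{C}_{\DC_\ast}(X)$.
\end{lem}

\begin{proof}
For $n\ge2$, choose
\[
0<\delta_n<\min_{1\le i<j\le n}\,\inf_{k\ge0}d(f^k(z_i),f^k(z_j)).
\]
For every $q$ we have $W^s(z_1,f)^n\subset A(n,q)$ and $\prod_{i=1}^nW^s(z_i,f)\subset B(n,\delta_n,q)$. By (2), both products meet $F^n$ in a dense subset. Now apply Lemma 2.2.
\end{proof}

Let $\Sigma=(\Z/2\Z)^\Z$, with the shift $\sigma$. The uniform Bernoulli measure $\nu$ is the Haar measure of the group $\Sigma$. The next lemma supplies the set $F$.

\begin{lem}
Let $T$ be a homeomorphism of a compact metric space $Z$, and let $\psi\colon Z\to\Sigma$ be a continuous surjection with $\psi\circ T=\sigma\circ\psi$. There are a non-empty compact set $F\subset Z$ and a Borel set $\Omega\subset\Sigma$ with $\nu(\Omega)=1$ such that every $\omega\in\Omega$ has a preimage $y\in\psi^{-1}(\omega)$ for which $W^s(y,T)\cap F$ is dense in $F$.
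\end{lem}

\begin{proof}
Take a preimage of a $\nu$-generic point. Any limit of its empirical measures is an invariant measure projecting to $\nu$. As $\nu$ is ergodic, almost every ergodic component of this measure also projects to $\nu$. Let $\mu$ be such a component. Then $h_\mu(T)\ge\log2$, so Section 2.5 applies.

For each cylinder $C\subset\Sigma$, (P2) gives
\[
\mu_z(\psi^{-1}(C))=\mathbb{E}_\mu(1_{\psi^{-1}(C)}\mid\Pi)(z)=\nu(C)
\]
for $\mu$-a.e.\ $z$. There are countably many cylinders, so $\psi_\ast\mu_z=\nu$ for $\mu$-a.e.\ $z$. Let $Z_0$ be a Borel set of full measure on which the conclusion of (P3) holds. Then $\mu_z(Z_0)=1$ for $\mu$-a.e.\ $z$. Using (P1) as well, we can fix $z$ such that $\psi_\ast\mu_z=\nu$ and the set $\{y\in Z_0\colon\mu_y=\mu_z\}$ has full $\mu_z$-measure.

Let $G$ be a $\sigma$-compact subset of this set with $\mu_z(G)=1$, and put $F=\supp\mu_z$ and $\Omega=\psi(G)$. For $y\in G$ we have $\supp\mu_y=F$, so $W^s(y,T)\cap F$ is dense in $F$. Finally, $\Omega$ is $\sigma$-compact and $\nu(\Omega)=\mu_z(\psi^{-1}(\Omega))\ge\mu_z(G)=1$.
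\end{proof}

\begin{proof}[Proof of Theorem 1.2]
Let $k$, $\Lambda$ and $\pi$ be as in the definition of a semi-horseshoe. Consider the natural extension
\[
Z=\{(x_s)_{s\in\Z}\in\Lambda^\Z\colon f^k(x_s)=x_{s+1}\text{ for all }s\},
\]
with the shift homeomorphism $T$. Define $e\colon Z\to\Lambda$ and $\psi\colon Z\to\Sigma$ by
\[
e((x_s)_s)=x_0,\qquad\psi((x_s)_s)=(\pi(x_s)_0)_{s\in\Z}.
\]
Both maps are continuous, $e\circ T=f^k\circ e$, and $\psi\circ T=\sigma\circ\psi$. To see that $\psi$ is onto, let $\omega\in\Sigma$. For $m\ge1$, choose $x\in\Lambda$ with $\pi(x)=(\omega_{-m},\omega_{-m+1},\dots)$, and take an element of $\Lambda^\Z$ whose $s$-th entry is $f^{k(s+m)}(x)$ for $s\ge-m$. Any cluster point of these elements as $m\to\infty$ lies in $Z$ and is mapped to $\omega$.

Let $F$ and $\Omega$ be given by Lemma 3.2. For $i\ge1$, let $b^i\in\Sigma$ be the indicator sequence of $i\Z$. Since $\nu$ is translation invariant, $\bigcap_{i\ge1}(\Omega-b^i)$ has measure one; let $\omega$ belong to it. For each $i$, choose $y_i\in Z$ with $\psi(y_i)=\omega+b^i$ such that $W^s(y_i,T)\cap F$ is dense in $F$. We check the hypotheses of Lemma 3.1 for the points $z_i=e(y_i)$ and the set $e(F)$.

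By uniform continuity,
\[
e(W^s(y_i,T))\subset W^s(z_i,f^k)=W^s(z_i,f).
\]
Hence $W^s(z_i,f)\cap e(F)$ is dense in $e(F)$, which is (2).

The compact sets $\{x\in\Lambda\colon\pi(x)_0=a\}$, $a=0,1$, are at a distance $c>0$ from each other. For $i\ne j$, the sequence $\psi(y_i)-\psi(y_j)=b^i-b^j$ is periodic and non-zero. Thus there is $N$ such that any $N$ consecutive non-negative integers include some $l$ with $d(f^l(z_i),f^l(z_j))\ge c$. The uniform continuity of $f,\dots,f^N$ now shows that $(z_i,z_j)$ is distal. This is (1), and the theorem follows.
\end{proof}

\section{Reduction of Theorem 1.1 to Theorem 1.2}

It suffices to show that the maps with a semi-horseshoe have dense interior in the spaces concerned. For manifolds, the idea of creating a persistent horseshoe near a periodic orbit is due to Yano \cite{Y}. We give a proof in the generality we need, based on a crossing argument of the kind used by Kennedy and Yorke \cite{KY}.

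\begin{lem}
Let $N\subset X$ be compact, let $\phi\colon X\to\R$ be continuous, and let $k\ge1$. Suppose that some path in $N$ joins $\phi^{-1}(0)$ to $\phi^{-1}(3)$. Let $\mathcal{U}(N,\phi,k)$ be the set of $g\in\mathcal{C}(X)$ such that
\begin{itemize}
\item[(1)] $g^k(N)\subset\inte N$,
\item[(2)] $\phi\circ g^k<0$ on $N\cap\phi^{-1}(\{0,2\})$,
\item[(3)] $\phi\circ g^k>3$ on $N\cap\phi^{-1}(\{1,3\})$.
\end{itemize}
Then $\mathcal{U}(N,\phi,k)$ is open in $\mathcal{C}(X)$, and each of its members has a semi-horseshoe.
\end{lem}

\begin{proof}
Openness follows from compactness and the continuity of $g\mapsto g^k$. Let $g\in\mathcal{U}(N,\phi,k)$, and put $K_a=N\cap\phi^{-1}([2a,2a+1])$ for $a=0,1$. Call a path in $N$ a {\em crossing} if $\phi$ takes both values $0$ and $3$ on it. For either value of $a$, every crossing has a subpath in $K_a$ at whose ends $\phi$ takes the values $2a$ and $2a+1$. By (1)--(3), the image of this subpath under $g^k$ is again a crossing. By induction, for any word $a_0\dots a_m$, each crossing contains a point $x$ with $g^{ki}(x)\in K_{a_i}$ for $0\le i\le m$. A crossing exists by assumption, so Lemma 2.1 applies.
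\end{proof}

We call the sets $\mathcal{U}(N,\phi,k)$ of this lemma {\em horseshoe neighborhoods}.

\begin{lem}
If $X$ is a compact ANR without isolated points, then the union of the horseshoe neighborhoods is dense in $\mathcal{C}(X)$.
\end{lem}

\begin{proof}
Let $f\in\mathcal{C}(X)$ and $\epsilon>0$. There is $\delta>0$ with the following property: if $A\subset X$ is closed and $u\colon A\to X$ is continuous and $\delta$-close to $f|_A$, then $u$ extends to some $g\in\mathcal{C}(X)$ with $d_{C^0}(f,g)<\epsilon$. Indeed, embed $X$ in $\ell^2$ and let $\rho$ retract a neighborhood of $X$ onto $X$. If $\delta$ is small, then $u-f$ takes values in a small ball about the origin. By Dugundji's theorem it extends to a map $v$ from $X$ into that ball, and we take $g=\rho\circ(f+v)$.

By compactness $f$ has $\delta/2$-cycles. Let $(x_i)_{i=0}^k$ be a shortest one, so that $x_0,\dots,x_{k-1}$ are distinct. Choose disjoint closed balls $N_i$ about these points, so small that $d(f(x),y)<\delta$ for $x\in N_i$ and $y\in N_{i+1}$, with indices modulo $k$. The space $X$ is locally path connected and has no isolated point, so there are embeddings $\gamma_i\colon[-1,4]\to\inte N_i$. By Tietze's theorem there are continuous maps $\phi_i\colon X\to[-1,4]$ with $\phi_i\circ\gamma_i=\mathrm{id}$. Fix a continuous self-map $\theta$ of $[-1,4]$ with $\theta(0)=\theta(2)=-1$ and $\theta(1)=\theta(3)=4$, and put
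\[
u=\begin{cases}
\gamma_{i+1}\circ\phi_i&\text{on $N_i$, for $0\le i<k-1$},\\
\gamma_0\circ\theta\circ\phi_{k-1}&\text{on $N_{k-1}$}.
\end{cases}
\]
Extend $u$ to $g$ as above. On $N_0$ we have $g^k=\gamma_0\circ\theta\circ\phi_0$. Hence $g\in\mathcal{U}(N_0,\phi_0,k)$, the required path being $\gamma_0|_{[0,3]}$.
\end{proof}

\begin{lem}
Let $M$ be a compact topological manifold, possibly with boundary, of dimension $m>1$. The homeomorphisms which belong to a horseshoe neighborhood are dense in $\mathcal{H}(M)$.
\end{lem}

\begin{proof}
Let $f\in\mathcal{H}(M)$ and $\epsilon>0$. Since $f^{-1}$ is uniformly continuous, there is $\eta>0$ such that $\hat d_{C^0}(h\circ f,f)<\epsilon$ for every homeomorphism $h$ supported in a set of diameter less than $\eta$.

{\bf Step 1: a return map.} Take a recurrent point of $f$, and an open neighborhood $U$ of it which has diameter less than $\eta$ and is homeomorphic to $\R^m$ or to a closed half-space. Then $V=U\setminus\partial M$ is homeomorphic to $\R^m$. For some $l\ge1$ the open set $U\cap f^{-l}(U)$ is non-empty, so it contains a point $x\notin\partial M$. As $f$ preserves $\partial M$, the point $x\in V$ returns to $V$. Let $k$ be its first return time.

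Let $V'$ be an open cube in $V\cong\R^m$ containing $x$ and $f^k(x)$. The points $f^i(x)$, $0<i<k$, lie outside the compact set $\overline{V'}\subset V$. So $x$ has a neighborhood $W$ with
\[
W\cup f^k(W)\subset V',\qquad f^i(W)\cap V'=\emptyset\quad(0<i<k).
\]
For every homeomorphism $h$ with compact support in $V'$, we then have $(h\circ f)^k=h\circ f^k$ on $W$. Choose new coordinates identifying $V'$ with $\R\times\R^{m-1}$ in such a way that $W$ contains $Q=[-2,5]\times[-1,1]^{m-1}$. Let $\phi\colon M\to\R$ be a continuous function equal to the first coordinate on $Q$.

{\bf Step 2: placing four points.} Put $v_j=f^k(j,0)$ for $j=0,1,2,3$. These points are distinct. There is a homeomorphism $h_1$ with compact support in $V'$ such that $h_1(f^k(Q))\subset\inte Q$ and
\[
\phi(h_1(v_j))<0\quad(j=0,2),\qquad\phi(h_1(v_j))>3\quad(j=1,3).
\]
To obtain it, first shrink the compact set $f^k(Q)$ into $\inte Q$. Then move the four points by a homeomorphism with compact support in $\inte Q$, which is possible because $m>1$. By continuity, there is $r\in(0,1)$ such that $\phi\circ h_1\circ f^k$ satisfies the corresponding inequality on each slice $\{j\}\times[-r,r]^{m-1}$. Put $N=[-2,5]\times[-r,r]^{m-1}$.

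{\bf Step 3: contraction.} Let $\beta$ be a smooth compactly supported function on $\R\times\R^{m-1}$, equal to $1$ on $Q$. Let $h_2$ be the time-$t$ map of the vector field $(y_1,y')\mapsto\beta(y_1,y')(0,-y')$, where $e^{-t}<r$. On $Q$ we have $h_2(y_1,y')=(y_1,e^{-t}y')$. Thus $h_2$ preserves $\phi$ on $Q$ and maps $\inte Q$ into $\inte N$. The homeomorphism $g=h_2\circ h_1\circ f$ therefore lies in $\mathcal{U}(N,\phi,k)$, and $\hat d_{C^0}(g,f)<\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem 1.1]
By Lemma 4.1 and Theorem 1.2, the union of the horseshoe neighborhoods is an open subset of $\mathcal{C}(X)$ contained in $\mathcal{C}_{\DC_\ast}(X)$. Its intersection with $\mathcal{H}(X)$ is open in $\mathcal{H}(X)$, since $\hat d_{C^0}\ge d_{C^0}$. Density is given by Lemma 4.2 in case (1) and by Lemma 4.3 in case (2).
\end{proof}

\section{Proofs of Theorems 1.3 and 1.4}

\begin{proof}[Proof of Theorem 1.3]
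The implication $(3)\Rightarrow(4)$ is Theorem 1.2, and $(4)\Rightarrow(2)$ and $(3)\Rightarrow(1)$ are immediate. By \cite{BGKM}, a surjective map of positive entropy has a Li--Yorke pair. Applying this on $\bigcap_{i\ge0}f^i(X)$ gives $(1)\Rightarrow(2)$.

For $(2)\Rightarrow(3)$ we use the standard argument with two cycles (cf.\ \cite{LO}). Let $(x,y)$ be a Li--Yorke pair, and choose $\epsilon>0$ with $\limsup_i d(f^i(x),f^i(y))>2\epsilon$. Let $\delta$ correspond to $\epsilon$ in the shadowing property. Along some sequence of times, the orbits of $x$ and $y$ converge to a common point $z$. Take a neighborhood $U$ of $z$ such that $U$ and $f(U)$ have diameter at most $\delta$. There are $s<u<t$ with
\[
f^s(x),f^s(y),f^t(x),f^t(y)\in U,\qquad d(f^u(x),f^u(y))>2\epsilon.
\]
Then $(z,f^{s+1}(x),\dots,f^{t-1}(x),z)$ and $(z,f^{s+1}(y),\dots,f^{t-1}(y),z)$ are $\delta$-cycles of length $k=t-s$. Let $K_0$ and $K_1$ be the closed $\epsilon$-balls about $f^u(x)$ and $f^u(y)$; they are disjoint. If $w$ $\epsilon$-shadows a concatenation of the two cycles, then the $f^k$-orbit of $f^{u-s}(w)$ visits $K_0$ and $K_1$ in the corresponding order. Lemma 2.1 gives (3).
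\end{proof}

For Theorem 1.4 we copy the behavior of one scrambled tuple into any prescribed open set. The difficulty is that the shadowing points must lie in a single class.

\begin{proof}[Proof of Theorem 1.4]
By Theorem 1.3, for each $n\ge2$ we can fix $\delta_n>0$ and a tuple $(v_1,\dots,v_n)\in\DC_n^{2\delta_n}(X,f)$. The orbits of its entries come arbitrarily close together, so the entries lie in one class by (D2).

Fix $n\ge2$, $q\ge1$ and open sets $U_1,\dots,U_n\subset X$. Put $R=A(n,q)\cap B(n,\delta_n,q)$, and let $O$ be the interior in $\mathcal{D}(f)$ of
\[
\{D\in\mathcal{D}(f)\colon D^n\cap R\cap(U_1\times\dots\times U_n)\ne\emptyset\}.
\]

\begin{claim}
Every class $D$ which meets all the sets $U_i$ belongs to $\overline O$.
\end{claim}

To prove the claim, take $x_i\in D\cap U_i$ and an open neighborhood $\Omega$ of $D$ in $\mathcal{D}(f)$. Choose $0<\epsilon<\min\{\delta_n/2,1/(4q)\}$ such that the closed $\epsilon$-ball about $x_i$ lies in $U_i\cap p^{-1}(\Omega)$ for each $i$. Let $\delta$ correspond to $\epsilon$ in the shadowing property.

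By (D1) there are $\delta$-chains of a common length $\ell$ from $x_i$ to $v_i$. Prolong the $i$-th one along the orbit of $v_i$ to a chain $\alpha_i$ of length $H$. Let $\Lambda_i\subset U_i\cap p^{-1}(\Omega)$ be the compact set of points which $\epsilon$-shadow $\alpha_i$. For $(y_i)\in\prod_i\Lambda_i$ and $0\le k\le H-\ell$, the numbers
\[
d(f^{\ell+k}(y_i),f^{\ell+k}(y_j))\quad\text{and}\quad d(f^k(v_i),f^k(v_j))
\]
differ by at most $2\epsilon$. Now $1/(2q)+2\epsilon<1/q$ and $2\delta_n-2\epsilon>\delta_n$, and a shift by $\ell$ does not affect upper densities. So we can fix $H$ large enough that $\prod_i\Lambda_i\subset R$.

The endpoints of the chains $\alpha_i$ lie in one class. By (D1) again, there are $\delta$-chains $\alpha_{ij}$, all of one length $L$, such that $\alpha_{ij}$ begins with $\alpha_i$ and ends at $x_j$. Let $(i_s)_{s\ge0}$ be a sequence in $\{1,\dots,n\}$ containing arbitrarily long runs of every symbol. Let $y$ $\epsilon$-shadow the concatenation $\alpha_{i_0i_1}\alpha_{i_1i_2}\cdots$. Then $f^{sL}(y)\in\Lambda_{i_s}$ for all $s$.

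Let $\Omega_0$ be the closure of the $\tau^L$-orbit of $p(y)$. By (D3) it is open, and minimal for $\tau^L$. For each $i$, the compact set $p(\Lambda_i)\cap\Omega_0$ contains arbitrarily long segments of $\tau^L$-orbits. It therefore contains a whole forward orbit, and so equals $\Omega_0$. Thus every class in $\Omega_0$ meets all the sets $\Lambda_i$, which gives $\Omega_0\subset O$. Since $p(y)\in\Omega\cap\Omega_0$, the claim follows.

The boundary of the open set $O$ is nowhere dense. Remove these boundaries from $\mathcal{D}(f)$, for all $n$ and $q$ and all $U_1,\dots,U_n$ in a countable base of $X$. A residual set remains. If $D$ belongs to it and meets all the sets $U_i$, then $D\in O$ by the claim. Hence $A(n,q)\cap B(n,\delta_n,q)\cap D^n$ is dense in $D^n$ for all $n$ and $q$, and Lemma 2.2 completes the proof.
\end{proof}

\section{Two examples under shadowing}

Both examples use the same device. A parameter taken modulo $j$ bounds a real coordinate. Changing the parameter by one step lowers the bound by $1/j$, except at one residue, where the bound jumps to nearly $1$. This allows every pseudo orbit to be shadowed, but only after a change of parameter. All products carry the product topology.

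The first example proves Theorem 1.5. Like \cite[Example 6.1]{K3}, it is a family of shift systems indexed by a Cantor set.

\begin{ex}
Divide $\N$ into consecutive intervals $J_2,J_3,\dots$ with $|J_j|=j$. For $\omega\in\{0,1\}^{\N}$, let $\omega[j]$ be the word which $\omega$ shows on $J_j$. For $i\in\Z/j\Z$, let $e_j(i)$ be the word of length $j$ whose only $1$ is at position $i$. Let $P$ be the Cantor set of sequences $\xi$ such that, for every $j\ge2$, $\xi[j]=e_j(c_j(\xi))$ for some $c_j(\xi)\in\Z/j\Z$. No $\xi\in P$ is periodic, since the symbol $1$ occurs in it with density zero.

For $\xi\in P$ and $\omega\in\{0,1\}^{\N}$, define $I(\xi,\omega)\subset[0,1]$ as follows. Put $I(\xi,\xi)=[0,1]$. If $\omega\ne\xi$, let $j$ be the first index with $\omega[j]\ne\xi[j]$, and put
\[
I(\xi,\omega)=\begin{cases}
\{0,1/j,\dots,r/j\}&\text{if $\omega[j]=e_j(c_j(\xi)+r)$ with $1\le r<j$},\\
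\{0\}&\text{otherwise}.
\end{cases}
\]
Let
\[
X=\{(\xi,\omega,t)\in P\times\{0,1\}^{\N}\times[0,1]^{\N}\colon t_k\in I(\xi,\sigma^k\omega)\text{ for all }k\ge0\}
\]
and $f(\xi,\omega,t)=(\xi,\sigma\omega,\sigma t)$. Since $I$ is locally constant where $\omega\ne\xi$ and equals $[0,1]$ elsewhere, $X$ is compact. The points with $t=0^\infty$ show that $h_{top}(f)\ge\log2$.

{\em Dimension.} The fiber of $X$ over $(\xi,\omega)$ is $\prod_kI(\xi,\sigma^k\omega)$. As $\xi$ is not periodic, at most one factor is an interval, and the others are finite. So the fibers have dimension at most one, and the base has dimension zero. Hurewicz's theorem on dimension-lowering maps \cite[Chapter VI]{HW} gives $\dim X\le1$. Equality holds because $X$ contains arcs.

{\em Shadowing.} Fix $j\ge2$. Given a $\delta$-pseudo orbit $(\xi^k,\omega^k,t^k)_{k\ge0}$, put $\xi=\xi^0$, $\omega=(\omega^k_0)_{k\ge0}$ and $s_k=t^k_0$. If $\delta$ is small enough in terms of $j$, then for all $k$:
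\begin{itemize}
\item $\xi^k$ agrees with $\xi$, and $\omega^k$ agrees with $\sigma^k\omega$, on $J_2\cup\dots\cup J_j$,
\item $|t^k_l-s_{k+l}|\le1/j$ for $0\le l\le j$.
\end{itemize}
Obtain $\xi'\in P$ from $\xi$ by adding $1$ to $c_j(\xi)$. We assert that every point of $I=I(\xi^k,\omega^k)$ is within $1/j$ of $I'=I(\xi',\sigma^k\omega)$. If $\omega^k$ differs from $\xi$ before $J_j$, or if $\omega^k[j]$ is not one of the words $e_j(i)$, then $I=I'$. Otherwise $\omega^k[j]=e_j(c_j(\xi)+r)$ with $0\le r<j$, and there are three cases:
\begin{itemize}
\item if $r=0$, then $I'=\{0,1/j,\dots,(j-1)/j\}$,
\item if $r=1$, then $I=\{0,1/j\}$ and $0\in I'$,
\item if $r\ge2$, then $I=\{0,\dots,r/j\}$ and $I'=\{0,\dots,(r-1)/j\}$.
\end{itemize}
The assertion holds in each case. So we can choose $t_k\in I(\xi',\sigma^k\omega)$ with $|t_k-s_k|\le1/j$. The point $(\xi',\omega,t)\in X$ shadows the pseudo orbit with an error which tends to zero as $j\to\infty$, uniformly in the pseudo orbit. Thus $f$ has the shadowing property.

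{\em Chain components.} These are the sets $X_\xi$ of points with first coordinate $\xi$. Indeed, $f$ fixes the first coordinate and $P$ is totally disconnected, so each chain component lies in one $X_\xi$. Conversely, let $(\xi,\omega,t),(\xi,\omega',t')\in X_\xi$ and let $N$ be large. The first point is close to $(\xi,\omega,t_0\dots t_{N-1}0^\infty)\in X$, whose $N$-th iterate is $(\xi,\sigma^N\omega,0^\infty)$. This in turn is close to $(\xi,\omega_N\dots\omega_{2N-1}\omega',0^Nt')\in X$, whose $N$-th iterate is the second point.

{\em Failure of shadowing in $X_\xi$.} Let $\omega$ agree with $\xi$ before $J_j$ and be zero from $J_j$ on, so that $I(\xi,\omega)=\{0\}$. For any $\delta>0$, the sequence
\[
(\xi,\xi,10^\infty),\ (\xi,\sigma\omega,0^\infty),\ (\xi,\sigma^2\omega,0^\infty),\ \dots
\]
is a $\delta$-pseudo orbit in $X_\xi$ once $j$ is large. Fix $\epsilon>0$, independent of $j$, such that two $\epsilon$-close points of $X$ have the same symbol $\omega_0$ and have coordinates $t_0$ differing by less than $1$. A point $(\xi,\omega',t')\in X_\xi$ which $\epsilon$-shadows the sequence would satisfy $\omega'=\omega$ and $t'_0>0$. This contradicts $I(\xi,\omega)=\{0\}$, and Theorem 1.5 is proved.
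\end{ex}

The second example shows that the conclusion of Theorem 1.4 need not hold for every class.

\begin{ex}
Let $G=\varprojlim\Z/j!\Z$, and write its elements as $g=\sum_{j\ge2}g_j\,(j-1)!$ with digits $0\le g_j<j$. For $g\ne0$, let $\iota(g)$ be the index of the first non-zero digit and put $a(g)=g_{\iota(g)}/\iota(g)$. Put $\iota(0)=\infty$ and $a(0)=1$. Write $u^+=\max\{u,0\}$. Let $X$ be the set of $(g,t)\in G\times[0,1]^{\N}$ such that, for every $k\ge0$,
\begin{equation}
t_k\le a(g+k),\qquad t_{k+l}\le(1-2t_k)^+\quad\text{for all integers }1\le l\le\iota(g+k).\tag{$\ast_k$}
\end{equation}
The functions $a$ and $\iota$ are locally constant off $0$, and $\iota(g)\to\infty$ as $g\to0$. It follows that $X$ is compact. Let $f(g,t)=(g+1,\sigma t)$. We may take $t_k\in\{0,1/4\}$ freely when $g+k$ is odd and $t_k=0$ otherwise, so $h_{top}(f)>0$.

{\em Shadowing.} Fix $j\ge2$. Given a $\delta$-pseudo orbit $(g^k,t^k)_{k\ge0}$, put $s_k=t^k_0$. For small $\delta$ we have $g^k\equiv g^0+k\pmod{j!}$ and $|t^k_l-s_{k+l}|\le1/j$ for $0\le l\le j$. Put
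\[
g=g^0-(j-1)!,\qquad t_k=(s_k-1/j)^+.
\]
We check $(\ast_k)$, which is trivial if $t_k=0$. Suppose $t_k>0$, so that $a(g^k)\ge s_k>1/j$. If $\iota(g^k)<j$, then $\iota$ and $a$ take the same values at $g+k$ as at $g^k$. If $\iota(g^k)\ge j$, then the $j$-th digit of $g^k$ is not $1$, so $\iota(g+k)=j$ and $a(g+k)\ge a(g^k)-1/j$. In both cases $t_k\le a(g+k)$. Also, for $1\le l\le\iota(g+k)=\min\{j,\iota(g^k)\}$,
\[
t_{k+l}\le t^k_l\le(1-2s_k)^+\le(1-2t_k)^+.
\]
Thus $(g,t)\in X$. It shadows the pseudo orbit with an error tending to zero as $j\to\infty$.

{\em The classes.} Replacing a tail of $t$ by zeros does not take us out of $X$. So, for every $\delta>0$ and all large $N$, there is a $\delta$-chain of length $N$ from $(g,t)$ to $(g+N,0^\infty)$. From there we can reach any $(g',t')\in X$: for a large $N'$, follow the orbit until it is close to $(g'-N',0^{N'}t')\in X$, jump to this point, and iterate $N'$ times. Hence $f$ is chain transitive, and so transitive. The same chains and (D2) show that points with the same first coordinate are equivalent under $\sim_f$. Points with different first coordinates are not, because sufficiently fine chains preserve their difference modulo any given $j!$. So $\mathcal{D}(f)$ consists of the fibers over $G$.

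In the class over $g=0$, the relatively open set $\{t_0>1/2\}$ equals
\[
\{(0,t_00^\infty)\colon1/2<t_0\le1\},
\]
and $f$ maps it to a single point. Any dense subset of this class contains two points of that set, and therefore is not scrambled.
\end{ex}

\end{document}
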